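\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Poisson}{\mathsf{Poisson}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathscr{E}}
\newcommand{\Typ}{\mathscr{T}}
\newcommand{\Str}{\mathscr{S}}
\newcommand{\Pla}{\mathscr{N}}
\newcommand{\Act}{\mathscr{A}}
\newcommand{\Fea}{\mathscr{F}}

\title{Convergence of Large Atomic Congestion Games:\\ An Elementary Proof}
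\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cominetti, Scarsini, Schr\"oder, and Stier-Moses proved two limit theorems for atomic unsplittable congestion games. When the weights of the players vanish, equilibrium flows approach Wardrop equilibria. When their participation probabilities vanish, equilibrium flows approach independent Poisson variables whose means form a Wardrop equilibrium for modified costs. We give a short, self-contained proof of both results in full generality. The difficulty lies in the second one, where loads and costs are unbounded and the original proof draws on three estimates from Poisson approximation theory. We replace these estimates with one pointwise inequality, which is evident for a single player and is preserved by convolution. It yields the convergence in total variation, the independence of the limit flows, and the convergence of the expected costs.

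\medskip\noindent
\emph{MSC2020:} Primary 91A14; secondary 91A07, 60F05.
\end{abstract}

\section{Introduction}\label{se:intro}

In the traffic model of Wardrop \cite{Wardrop}, demand is a continuous quantity and no individual driver affects congestion. The model is meant to describe a finite population of small players, so it should arise as a limit of finite games. Cominetti, Scarsini, Schr\"oder, and Stier-Moses \cite{CSSS} showed that it does, for heterogeneous players and arbitrary mixed equilibria, under two notions of smallness. In a \emph{weighted} game each player carries a small load, and the limit flows are deterministic. In a \emph{Bernoulli} game each player carries a unit load but is seldom present, and the limit flows are Poisson.

The first limit rests on the weak law of large numbers. The second is more delicate. The load on a resource can be arbitrarily large and its cost can grow quickly, so the convergence of the loads does not by itself allow one to pass to the limit in the equilibrium conditions.

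To illustrate our approach, take $n$ players who are each present with probability $u$ and who all use the same edge. The load $X$ is binomial, and for $0\le k\le n$,
\[
\Prob(X=k)=\binom nk u^k(1-u)^{n-k}\le \ee^{uk}\cdot \ee^{-nu}\frac{(nu)^k}{k!}.
\]
Let $u\to0$ and $nu\to d$. The right-hand side tends to a Poisson probability and its sum over $k$ tends to one. The left-hand side already sums to one, so the two sides have the same limit. The same bound also provides a majorant for the series that defines the expected cost. We show that this argument works unchanged for heterogeneous players and for the whole vector of strategy flows.

\subsection{Our Contribution}

Theorems~\ref{th:W} and~\ref{th:B} below are Theorems~1 and~2 of \cite{CSSS}, with no added hypothesis. Our contribution is the proof of Theorem~\ref{th:B}.

The proof in \cite{CSSS} obtains convergence in total variation from the Stein--Chen bound of Barbour and Hall \cite{BH} and a bound from Adell and Lekuona \cite{AL}. It obtains independence from a separate computation with moment generating functions. For the expected costs, it first shows that the limit cost functions are twice differentiable and Lipschitz, and then invokes an estimate of Borisov and Ruzankin \cite{BR} for unbounded functions. Here all these steps are replaced by Proposition~\ref{pr:Poisson}, whose proof takes a few lines. The only other estimate is a telescoping sum that rewrites the growth assumption of \cite{CSSS}. We use no result from Poisson approximation theory, no transform, and no regularity of the limit costs.

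The argument also shows how much growth can be allowed. It is enough for the limit costs to be finite at all loads below the total demand (Remark~\ref{re:growth}), and this threshold cannot be lowered (Example~\ref{ex:growth}).

The passage to the limit in a player's equilibrium condition (Lemma~\ref{le:limit}) and the variance argument for Theorem~\ref{th:W} are already elementary in \cite{CSSS}. We present them in condensed form and claim no novelty for them.

\subsection{Related Literature}

Limits of atomic games were studied by Haurie and Marcotte \cite{HM} for splittable flows and by Milchtaich \cite{Mil} for crowding games. After \cite{CSSS}, Koessler, Scarsini, and Tomala \cite{KST} treated vanishing weights for Bayes correlated equilibria, and Wu, M\"ohring, Ren, and Xu \cite{WMRX} analyzed the price of anarchy when individual demands are small relative to the total. Bernoulli congestion games are studied in \cite{CSSS2}, and their limits are Poisson games in the sense of Myerson \cite{Mye}. We know of no proof of Theorem~\ref{th:B} other than the original one.

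The probabilistic ideas that we use have a long history. Chen \cite{Chen} proved that expectations of unbounded functions of Bernoulli sums converge when the function is integrable for the Poisson law. Bounds on the ratio of the two probability mass functions were used for such problems by Barbour, Chen, and Choi \cite{BCC} and in \cite{BR}. D\"umbgen, Samworth, and Wellner \cite{DSW} derive total variation bounds from one-sided ratio bounds. The result closest to Proposition~\ref{pr:Poisson}(a) is due to D\"umbgen and Wellner \cite{DW}: for scalar sums with success probabilities at most $u<1$, the ratio is at most $1/(1-u)$. Their bound is uniform in $k$ and takes several pages to prove. Ours lets the ratio grow like $\ee^{uk}$, which does no harm here and makes the proof immediate, also for vectors. Comparing each summand with its own Poisson law is a standard device; see Le Cam \cite{LeCam} and, for one-sided inequalities, Borisov \cite{Bor}. We make no priority claim for the inequality itself. The step from pointwise convergence to total variation is Scheff\'e's argument \cite{Sch}. None of these results is assumed in our proofs.

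\subsection{Organization of the Paper}

Section~\ref{se:games} defines the games and isolates the step common to both limits. Section~\ref{se:W} treats vanishing weights and Section~\ref{se:B} vanishing probabilities. Section~\ref{se:concl} concludes.

\section{Congestion Games: Definitions and Notations}\label{se:games}

We mostly keep the notation of \cite{CSSS}, and write $\N=\{0,1,2,\dots\}$. Fix a finite set $\Res$ of resources, a finite set $\Typ$ of types, and a nonempty strategy set $\Str_t\subseteq 2^{\Res}$ for each type $t$. Each resource has a nonnegative, weakly increasing cost function $c_e$. Let $\Act=\{(t,s):t\in\Typ,\ s\in\Str_t\}$. A vector of \emph{flows} $y\in\R_+^{\Act}$ induces the \emph{loads} $x=Ly$ given by
\[
(Ly)_e=\sum_{(t,s)\in\Act:\ e\in s}y_{t,s}.
\]

\subsection{Nonatomic Congestion Games}

Given demands $d\in\R_+^{\Typ}$, put $d_{\tot}=\sum_t d_t$. Let $\Fea(d)$ be the set of pairs $(y,Ly)$ with $y\ge0$ and $\sum_{s\in\Str_t}y_{t,s}=d_t$ for all $t$. A pair $(\widehat y,\widehat x)\in\Fea(d)$ is a \emph{Wardrop equilibrium} for cost functions $\gamma_e:\R_+\to[0,\infty]$ if, for all $t\in\Typ$ and $s,s'\in\Str_t$,
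\begin{equation}\label{eq:WE}
\widehat y_{t,s}>0\quad\Longrightarrow\quad\sum_{e\in s}\gamma_e(\widehat x_e)\le\sum_{e\in s'}\gamma_e(\widehat x_e).
\end{equation}

\subsection{Weighted Congestion Games}

Here each $c_e$ is a continuous function on $\R_+$. There is a finite set $\Pla$ of players, and player $i$ has a type $t_i$ and a weight $w_i\ge0$. Under a mixed profile $\sigma$, the players draw their strategies $S_i\in\Str_{t_i}$ independently, with laws $\sigma_i$. The demands, random flows, and random loads are
\[
d_t=\sum_{i:t_i=t}w_i,\qquad Y_{t,s}=\sum_{i:t_i=t}w_i\ind_{\{S_i=s\}},\qquad X=LY.
\]
The expected cost of resource $e$ for player $i$, should she use it, is
\[
C_{i,e}=\Expect[c_e(X_{i,e})],\qquad\text{where}\quad X_{i,e}=w_i+\sum_{j\ne i}w_j\ind_{\{e\in S_j\}}.
\]

\subsection{Bernoulli Congestion Games}

Here each $c_e$ is defined on the positive integers. Player $i$ has unit weight and is present with probability $u_i\in(0,1]$. Let $U_i$ be the indicator of her presence. All the variables $U_i$ and $S_i$ are independent, and
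\[
d_t=\sum_{i:t_i=t}u_i,\qquad Y_{t,s}=\sum_{i:t_i=t}U_i\ind_{\{S_i=s\}},\qquad X=LY.
\]
The expected cost of resource $e$ for player $i$, should she be present and use it, is
\[
C_{i,e}=\Expect[c_e(1+Z_{i,e})],\qquad\text{where}\quad Z_{i,e}=\sum_{j\ne i}U_j\ind_{\{e\in S_j\}}.
\]

\subsection{Equilibria and Their Limits}

In both models the expected flow-load pair $(\Expect Y,\Expect X)$ lies in $\Fea(d)$. A profile $\sigma$ is an \emph{equilibrium} (mixed Nash in the first model, Bayesian Nash in the second) if, for all $i\in\Pla$ and $s,s'\in\Str_{t_i}$,
\begin{equation}\label{eq:NE}
\sigma_i(s)>0\quad\Longrightarrow\quad\sum_{e\in s}C_{i,e}\le\sum_{e\in s'}C_{i,e}.
\end{equation}

We consider sequences of games in which resources, costs, and strategy sets are fixed, while the players and their types, weights, and probabilities vary. A superscript $n$ refers to the $n$-th game and to a chosen equilibrium of it. We write $(\widehat y^n,\widehat x^n)=(\Expect Y^n,\Expect X^n)$.

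\begin{lemma}\label{le:limit}
In either model, suppose that $d^n\to d$.
\begin{enumerate}[\upshape(a)]
\item The sequence $(\widehat y^n,\widehat x^n)$ is bounded and its accumulation points lie in $\Fea(d)$.
\item Suppose that $(\widehat y^n,\widehat x^n)\to(\widehat y,\widehat x)$, and that $C^n_{i^n,e}\to\gamma_e(\widehat x_e)$ for every resource $e$ and every choice of players $i^n\in\Pla^n$. Then $(\widehat y,\widehat x)$ is a Wardrop equilibrium for the costs $\gamma_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All coordinates lie in $[0,d^n_{\tot}]$, and the constraints defining $\Fea(d^n)$ pass to the limit.

(b) If $\widehat y_{t,s}>0$, then $\widehat y^n_{t,s}>0$ for large $n$, so some player $i^n$ of type $t$ plays $s$ with positive probability. The limit of her inequality \eqref{eq:NE} is \eqref{eq:WE}.
\end{proof}

In each model it therefore remains to identify two limits: that of the random flows, and that of the cost $C^n_{i^n,e}$ seen by one player.

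\section{Convergence of Weighted Congestion Games}\label{se:W}

\begin{theorem}\label{th:W}
Consider any equilibria of a sequence of weighted congestion games with $w^n:=\max_i w_i^n\to0$ and $d^n\to d$. The sequence $(\widehat y^n,\widehat x^n)$ is bounded, and each accumulation point $(\widehat y,\widehat x)$ is a Wardrop equilibrium for the demands $d$ and the costs $c_e$. Along any subsequence converging to $(\widehat y,\widehat x)$, the random pair $(Y^n,X^n)$ converges to $(\widehat y,\widehat x)$ in probability, and hence in distribution.
\end{theorem}

\begin{proof}
Lemma~\ref{le:limit}(a) gives boundedness. Pass to a subsequence converging to $(\widehat y,\widehat x)$. Since $\Var(Y^n_{t,s})\le\sum_i(w_i^n)^2\le w^nd^n_{\tot}\to0$, we have $Y^n\to\widehat y$ and $X^n=LY^n\to\widehat x$ in probability. For any players $i^n$, the variable $X^n_{i^n,e}$ is within $w^n$ of $X^n_e$, so it tends to $\widehat x_e$ in probability. It takes values in the compact interval $[0,\sup_n d^n_{\tot}]$, on which $c_e$ is continuous. Hence $C^n_{i^n,e}\to c_e(\widehat x_e)$, and Lemma~\ref{le:limit}(b) applies.
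\end{proof}

The assumption $|\Pla^n|\to\infty$ made in \cite{CSSS} is not needed, either here or below.

\section{Convergence of Bernoulli Congestion Games}\label{se:B}

Let $A$ be a finite set. For $\lambda\in\R_+^A$ and $k\in\N^A$, write $|\lambda|=\sum_a\lambda_a$ and $|k|=\sum_a k_a$, and let
\[
\pi_\lambda(k)=\ee^{-|\lambda|}\prod_{a\in A}\frac{\lambda_a^{k_a}}{k_a!}\qquad(\text{with }0^0=1).
\]
This is the law of a vector of independent Poisson variables with means $\lambda_a$. The total variation distance between two laws on a countable set is
\[
\rho_{\mathsf{TV}}(P,Q)=\sup_B|P(B)-Q(B)|=\sum_k\bigl(Q(k)-P(k)\bigr)^+.
\]

Call $W$ a \emph{$u$-rare sum} if $W=\xi_1+\dots+\xi_m$, where the $\xi_i$ are independent random vectors in $\N^A$ with $|\xi_i|\le1$ and $\Prob(\xi_i\neq0)\le u$.

\begin{proposition}\label{pr:Poisson}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $W$ is a $u$-rare sum with mean $\lambda$, then
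\begin{equation}\label{eq:key}
\Prob(W=k)\le \ee^{u|k|}\,\pi_\lambda(k)\qquad\text{for all }k\in\N^A.
\end{equation}
\item If $W^n$ is a $u^n$-rare sum with mean $\lambda^n$, where $u^n\to0$ and $\lambda^n\to\lambda$, then the law of $W^n$ converges to $\pi_\lambda$ pointwise and in total variation.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a single summand we have $|\lambda|=\Prob(W\ne0)\le u$. In this case \eqref{eq:key} reads $1-|\lambda|\le\ee^{-|\lambda|}$ if $k=0$, and $\lambda_a\le\ee^{u-|\lambda|}\lambda_a$ if $k$ is the $a$-th unit vector. For all other $k$ its left-hand side is zero. For several summands, we multiply these inequalities and use that sums of independent Poisson variables are Poisson:
\[
\Prob(W=k)=\sum_{k^1+\dots+k^m=k}\ \prod_i\Prob(\xi_i=k^i)
\le\ee^{u|k|}\sum_{k^1+\dots+k^m=k}\ \prod_i\pi_{\Expect\xi_i}(k^i)=\ee^{u|k|}\pi_\lambda(k).
\]

(b) The gaps $\ee^{u^n|k|}\pi_{\lambda^n}(k)-\Prob(W^n=k)$ are nonnegative by (a), and their sum over $k$ is
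\[
\exp\bigl(|\lambda^n|(\ee^{u^n}-1)\bigr)-1\longrightarrow0.
\]
So each gap tends to zero, that is, $\Prob(W^n=k)\to\pi_\lambda(k)$. Then $\sum_k(\pi_\lambda(k)-\Prob(W^n=k))^+\to0$ by dominated convergence, with majorant $\pi_\lambda$.
\end{proof}

The costs of the limit game are
\[
\breve c_e(x)=\sum_{k\ge0}c_e(1+k)\,\pi_x(k)=\Expect[c_e(1+V)],\qquad V\sim\Poisson(x).
\]
Write $\Delta^2c_e(k)=c_e(k+2)-2c_e(k+1)+c_e(k)$. The growth assumption of \cite{CSSS} is that, for some $D>d_{\tot}$ (called $d_{\max}$ there),
\begin{equation}\label{eq:HP}
\Expect\bigl[|\Delta^2c_e(1+V)|\bigr]<\infty\qquad\text{for all }e\in\Res,\text{ where }V\sim\Poisson(D).
\end{equation}
We use it only through the following consequence, which also shows that $\breve c_e$ is finite on $[0,D]$.

\begin{lemma}\label{le:sum}
Under \eqref{eq:HP}, the numbers $b_k=c_e(1+k)D^k/k!$ are summable.
\end{lemma}

\begin{proof}
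By \eqref{eq:HP}, the numbers $g_k=|\Delta^2c_e(1+k)|D^k/k!$ are summable. Since $c_e\ge0$, we have $c_e(k+3)\le2c_e(k+2)+|\Delta^2c_e(k+1)|$. Multiplying by $D^{k+2}/(k+2)!$ gives, for $k\ge m:=\lceil4D\rceil$,
\[
b_{k+2}\le\frac{2D}{k+2}\,b_{k+1}+\frac{D^2}{(k+1)(k+2)}\,g_k\le\frac{b_{k+1}+g_k}{2}.
\]
Thus $b_{k+2}\le(b_{k+1}-b_{k+2})+g_k$, and telescoping yields $\sum_{k\ge m}b_{k+2}\le b_{m+1}+\sum_kg_k$.
\end{proof}

\begin{theorem}\label{th:B}
Consider any equilibria of a sequence of Bernoulli congestion games with $u^n:=\max_iu_i^n\to0$ and $d^n\to d$, and assume \eqref{eq:HP}. The sequence $(\widehat y^n,\widehat x^n)$ is bounded, and each accumulation point $(\widehat y,\widehat x)$ is a Wardrop equilibrium for the demands $d$ and the costs $\breve c_e$. Along any subsequence converging to $(\widehat y,\widehat x)$, the random pair $(Y^n,X^n)$ converges in total variation to a pair $(Y,X)$ in which the flows $Y_{t,s}\sim\Poisson(\widehat y_{t,s})$ are independent and $X_e\sim\Poisson(\widehat x_e)$.
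\end{theorem}

\begin{proof}
Lemma~\ref{le:limit}(a) gives boundedness. Pass to a subsequence converging to $(\widehat y,\widehat x)\in\Fea(d)$.

\emph{Flows.} Player $i$ adds to $Y^n$ the unit vector indexed by $(t_i^n,S_i^n)$ if she is present, and zero otherwise. So $Y^n$ is a $u^n$-rare sum with mean $\widehat y^n$. By Proposition~\ref{pr:Poisson}(b), it converges in total variation to a vector $Y$ with law $\pi_{\widehat y}$. Applying a map does not increase total variation distance, so $(Y^n,LY^n)$ converges to $(Y,LY)$. Each $X_e=(LY)_e$ is a sum of independent Poisson variables, and hence is $\Poisson(\widehat x_e)$.

\emph{Costs.} Fix a resource $e$ and players $i^n$. The variable $Z^n=Z^n_{i^n,e}$ is a scalar $u^n$-rare sum. Its mean $z^n$ is within $u^n$ of $\widehat x^n_e$, so $z^n\to\widehat x_e\le d_{\tot}<D$. By Proposition~\ref{pr:Poisson}(b), $\Prob(Z^n=k)\to\pi_{\widehat x_e}(k)$ for each $k$. For large $n$ we have $\ee^{u^n}z^n\le D$, and then \eqref{eq:key} gives
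\[
\Prob(Z^n=k)\le\frac{(\ee^{u^n}z^n)^k}{k!}\le\frac{D^k}{k!}\qquad\text{for all }k\in\N.
\]
By Lemma~\ref{le:sum} and dominated convergence,
\[
C^n_{i^n,e}=\sum_{k\ge0}c_e(1+k)\,\Prob(Z^n=k)\longrightarrow\breve c_e(\widehat x_e).
\]
Lemma~\ref{le:limit}(b) now shows that $(\widehat y,\widehat x)$ is a Wardrop equilibrium.
\end{proof}

This completes the proofs of both theorems. They did not use the monotonicity of the costs. Monotonicity matters for the convergence of the full sequence, as in Corollaries~1 and~2 of \cite{CSSS}.

\begin{corollary}
Suppose that every $c_e$ is strictly increasing in Theorem~\ref{th:W}, or that every $c_e$ is nonconstant in Theorem~\ref{th:B}. Then the Wardrop equilibrium loads $\widehat x$ are unique. The full sequence $X^n_e$ converges to $\widehat x_e$ in probability in the first case, and to $\Poisson(\widehat x_e)$ in total variation in the second.
\end{corollary}

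\begin{proof}
In both cases the limit costs $\gamma_e$ are finite and strictly increasing on $[0,d_{\tot}]$. To see this for $\breve c_e$, let $0\le x<x'\le d_{\tot}$ and take independent variables $V\sim\Poisson(x)$ and $V'\sim\Poisson(x'-x)$. Then $c_e(1+V+V')\ge c_e(1+V)$, with strict inequality when $V=0$ and $V'$ is large enough, an event of positive probability.

Uniqueness now follows by the classical argument. By \eqref{eq:WE}, equilibrium loads $\widehat x$ satisfy $\sum_e\gamma_e(\widehat x_e)(\widehat x_e-x_e)\le0$ for all feasible loads $x$. Adding these inequalities for two equilibria gives $\sum_e(\gamma_e(\widehat x_e)-\gamma_e(\widehat x'_e))(\widehat x_e-\widehat x'_e)\le0$, so $\widehat x=\widehat x'$. By the theorems, every subsequence of $X^n_e$ has a further subsequence with the stated limit, so the full sequence converges.
\end{proof}

\begin{remark}\label{re:growth}
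In Theorem~\ref{th:B}, assumption \eqref{eq:HP} can be weakened to
\begin{equation}\label{eq:weak}
\breve c_e(x)<\infty\qquad\text{for all }e\in\Res\text{ and }0\le x<d_{\tot}.
\end{equation}
The argument for the flows does not involve the costs. To prove \eqref{eq:WE}, let $\widehat y_{t,s}>0$, choose $i^n$ as in Lemma~\ref{le:limit}(b), and cancel the resources in $s\cap s'$ from \eqref{eq:NE}. If $e\in s'\setminus s$, then $\widehat x_e\le d_{\tot}-\widehat y_{t,s}$. The argument for the costs then applies with any $D\in(\widehat x_e,d_{\tot})$, with \eqref{eq:weak} in place of Lemma~\ref{le:sum}, and gives $C^n_{i^n,e}\to\breve c_e(\widehat x_e)$. If $e\in s\setminus s'$, Fatou's lemma gives $\liminf_n C^n_{i^n,e}\ge\breve c_e(\widehat x_e)$. Taking limits and adding $\sum_{e\in s\cap s'}\breve c_e(\widehat x_e)$ to both sides yields \eqref{eq:WE}.
\end{remark}

\begin{example}\label{ex:growth}
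Take one type with demand $d>1$ and two parallel edges. Let $c_2\equiv2$, $c_1(1)=c_1(2)=1$, and $c_1(k)=(k-3)!$ for $k\ge3$. Then
\[
\breve c_1(x)=\ee^{-x}\Bigl(1+x+\sum_{k\ge2}\frac{x^k}{k(k-1)}\Bigr).
\]
This is at most $\ee^{-x}(1+2x)<2$ for $x\le1$, and infinite for $x>1$. If $x_1\le1$, then edge $2$ is used although it is the more expensive one. If $x_1>1$, the same is true of edge $1$. So the limit game has no Wardrop equilibrium. Yet the games with $n\ge d$ players and $u_i^n=d/n$ have equilibria by Nash's theorem \cite{Nash}, and their expected flows have accumulation points. Since $d$ can be arbitrarily close to $1$, the bound $d_{\tot}$ in \eqref{eq:weak} cannot be replaced by $(1-\varepsilon)d_{\tot}$ for any $\varepsilon\in(0,1)$.
\end{example}

\section{Conclusions and Perspectives}\label{se:concl}

Both limit theorems of \cite{CSSS} reduce to finding the limits of the flows and of the cost seen by one player. For vanishing weights a variance bound gives both. For vanishing probabilities, inequality \eqref{eq:key} does the same, because it both identifies the limit law and dominates the tails.

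We have not revisited the rates of convergence in \cite[Section~6]{CSSS}, which rely on the finer estimates that we avoided. It would be interesting to know whether a comparison as simple as \eqref{eq:key} covers games in which both weights and participation probabilities are heterogeneous, a case raised in \cite[Section~8]{CSSS}.

\end{document}
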